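\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CO}{\mathrm{CO}(n)}
\newcommand{\SO}{\mathrm{SO}(n)}
\newcommand{\co}{\mathfrak{co}(n)}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\Mob}{\text{\rm M\"ob}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{The Teichm\"uller--Wittich--Belinskii theorem in space}
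\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Teichm\"uller--Wittich--Belinskii theorem in every dimension $n\ge3$: if the distortion $K$ of a quasiconformal map $f$ satisfies $\int (K-1)|x|^{-n}dx<\infty$, then $f$ has a conformal differential at the origin. This hypothesis was known to control the stretching of $f$, but not its rotation. The theorem extends to homeomorphisms of finite distortion, and its hypothesis is sharp both for small and for large values of $K$. We deduce it from an asymptotic formula that holds under a weaker, quadratic condition. The formula gives a necessary and sufficient condition for conformality, and the planar criterion of Gutlyanskii and Martio turns out to fail in space. The proofs apply a stability estimate for the mean distortion at every scale.
\end{abstract}

\maketitle

\section{Introduction and main results}

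Deciding from its distortion whether a mapping is conformal at a given point is one of the oldest problems about quasiconformal maps. It goes back to the work of Teichm\"uller \cite{Te} and Wittich \cite{Wi}, which was motivated by value distribution theory. The planar theory was developed further by Belinskii \cite{Be}, Lehto \cite{Le}, Reich and Walczak \cite{RW}, Gutlyanskii and Martio \cite{GM}, and Shishikura \cite{Sh}. Pointwise conformality also plays a role in holomorphic dynamics, see McMullen \cite{Mc}. For the history we refer to Alberge, Brakalova-Trevithick, and Papadopoulos \cite{ABP}.

The model result concerns a quasiconformal map $f$ of the unit disk with $f(0)=0$, whose distortion satisfies
\begin{equation}\label{eq:plane}
\int_{|z|<1}\frac{K(z,f)-1}{|z|^2}\,d\mathcal L^2(z)<\infty .
\end{equation}
Teichm\"uller and Wittich showed that $|f(z)|/|z|$ then has a finite positive limit at $0$. Teichm\"uller conjectured that the argument of $f(z)/z$ converges as well, and this was proved by Belinskii and Lehto, see \cite[Theorem V.6.1]{LV}. Gutlyanskii and Martio \cite{GM} reached the same conclusion under weaker assumptions on the Beltrami coefficient $\mu$, namely that
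\begin{equation}\label{eq:GM}
\int_{|z|<1}\frac{|\mu(z)|^2}{|z|^2}\,d\mathcal L^2(z)<\infty
\qquad\text{and}\qquad
\lim_{r\to0}\int_{r<|z|<1}\frac{\mu(z)}{z^2}\,d\mathcal L^2(z)\ \text{ exists}.
\end{equation}

In dimension $n\ge3$, the analogue of \eqref{eq:plane} is known to imply that $|f(x)|/|x|$ converges. This is due to Suominen \cite{Su} and, for quasiregular maps, to Bishop, Gutlyanskii, Martio, and Vuorinen \cite{BGMV}; see also Gutlyanskii and Golberg \cite{GG}. Differentiability was obtained by Reshetnyak \cite{Re} under a Dini condition on $\operatorname{ess\,sup}_{|x|<r}(K-1)$, and by Nikolaev and Shefel' \cite{NS}, with a remainder estimate, when this supremum decays like a power of $r$. These conditions force $K$ to tend to $1$ uniformly. To our knowledge, it has remained open whether the integral condition alone prevents $f$ from spiralling in space. The planar proofs use winding numbers in a ring or the solvability of the Beltrami equation, and neither tool is available when $n\geq 3$.

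In this paper we settle this problem. Our starting point is the stability theorem of Balogh, B\"or\"oczky, and Mester \cite{BBM} for the planar linear and spiral stretch maps. They use a Taylor inequality for a convex integrand to turn a deficit $\eps$ in mean distortion into a bound of order $\sqrt\eps$ for a $\bar\partial$-derivative, and then recover the map by the Cauchy--Pompeiu formula. We carry out this scheme in space, at all scales around a point.

We first fix the setting. Throughout, $n\ge3$ and $B_r=B(0,r)\subset\R^n$. We write $\|F\|$ for the operator norm of a matrix and $|F|$ for its Hilbert--Schmidt norm. The group of conformal matrices is $\CO=\{\lambda O:\lambda>0,\ O\in\SO\}$, and $\co=\R I\oplus\mathfrak{so}(n)$ is its Lie algebra. If $\det F>0$, we set
\[
K(F)=\|F^{-1}\|^n\det F,\qquad
\KK(F)=n^{-n/2}|F^{-1}|^n\det F,\qquad
\sM(F)=\tfrac12\log\frac{F^TF}{(\det F)^{2/n}} .
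\]
Thus $K$ is the inner distortion, $\KK$ is its smooth variant, and $1\le\KK\le K$. The symmetric trace-free matrix $\sM$ replaces the Beltrami coefficient. All three are unchanged when $F$ is multiplied on the left by an element of $\CO$.

Let $\mathcal F$ be the class of homeomorphisms $f:B_1\to f(B_1)\subset\R^n$ in $W^{1,1}_{\rm loc}$ with $f(0)=0$, whose inverse $h$ belongs to $W^{1,n}_{\rm loc}$ and has finite distortion. The last condition means that $J_h\ge0$ a.e.\ and $Dh=0$ a.e.\ on $\{J_h=0\}$. The class contains all sense-preserving quasiconformal maps fixing $0$. By a theorem of Onninen \cite{On}, it also contains the homeomorphisms of finite distortion in $W^{1,p}_{\rm loc}$, $p>n-1$, that fix $0$ and have locally integrable inner distortion. For $f\in\mathcal F$ we have $J_f>0$ a.e., and we write $K_f$, $\KK_f$, $M_f$ for $K(Df)$, $\KK(Df)$, $\sM(Df)$. We call $f$ \emph{conformal at $0$} if $f(x)=Ax+o(|x|)$ for some $A\in\CO$.

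The notation $a\ll b$, or $a=O(b)$, means $|a|\le Cb$, where $C$ depends only on $n$ unless stated otherwise. How small a radius has to be may always depend on $f$. Our first result is the following.

\begin{theorem}\label{thm:TWB}
Let $n\geq 3$ and $f\in\mathcal F$. If
\begin{equation}\label{eq:L1}
\int_{B_1}\frac{K_f(x)-1}{|x|^n}\,dx<\infty,
\end{equation}
then $f$ is conformal at $0$.

Moreover, the condition is sharp. The statement becomes false if $K_f-1$ is replaced by $\varphi(K_f)$, where $\varphi:[1,\infty)\to[0,\infty)$ is non-decreasing, $\varphi(1)=0$, and $\varphi(t)/(t-1)\to0$ either as $t\to1$ or as $t\to\infty$.
\end{theorem}

For quasiconformal maps it makes no difference whether the inner, outer or linear distortion is used in \eqref{eq:L1}.

Next, we weaken the hypothesis. The quantity $\KK_f-1$ is comparable to the minimum of $K_f-1$ and $(K_f-1)^2$, so it corresponds to $|\mu|^2$ in \eqref{eq:GM}. For a symmetric matrix $M$ and $\xi\in\Sph$, put
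\[
\mathcal Q(M,\xi)=\frac{n}{n-1}(M\xi\cdot\xi)\,I+n\,(M\xi\otimes\xi-\xi\otimes M\xi)\in\co,
\]
where $(a\otimes b)_{ij}=a_ib_j$. We define $\Omega_f$, and a locally absolutely continuous path $Y_f:(0,\frac12]\to\CO$, by
\begin{equation}\label{eq:ODE}
\Omega_f(r)=\fint_{\Sph}\mathcal Q\big(M_f(r\xi),\xi\big)\,d\xi,
\qquad rY_f'(r)=Y_f(r)\,\Omega_f(r),\qquad Y_f(\tfrac12)=I .
\end{equation}
Both depend only on $M_f$.

\begin{theorem}\label{thm:asym}
Let $n\geq3$ and let $f\in\mathcal F$ satisfy
\begin{equation}\label{eq:L2}
\int_{B_1}\frac{\KK_f(x)-1}{|x|^n}\,dx<\infty .
\end{equation}
Then there is $Z\in\CO$ such that
\begin{equation}\label{eq:asym}
f(x)=Z\,Y_f(|x|)\big(x+o(|x|)\big)\qquad\text{as }x\to0 .
\end{equation}
In particular, $f$ is conformal at $0$ if and only if $Y_f(r)$ has a limit in $\CO$ as $r\to0$.
\end{theorem}

In the plane, conformal matrices commute and $Y_f$ is the exponential of an integral. For quasiconformal maps that satisfy the first condition in \eqref{eq:GM}, its convergence is then equivalent to the second one. In space, the convergence of the singular integral $\int_0\Omega_f(r)\,dr/r$ is neither sufficient nor necessary for conformality, even for bi-Lipschitz maps satisfying \eqref{eq:L2}; see Example~\ref{ex:GM}.

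Finally, power decay of the mean distortion gives a rate.

\begin{theorem}\label{thm:rate}
Let $n\ge3$, $0<\alpha<1$ and $f\in\mathcal F$. Suppose that $\fint_{B_r}(\KK_f-1)\,dx\le C_1r^{n\alpha}$ for all small $r$. Then there are $A\in\CO$ and $C_2>0$ such that, for $x$ near $0$,
\[
|f(x)-Ax|\le C_2|x|^{1+\alpha}.
\]
The exponent $1+\alpha$ is sharp, even for quasiconformal maps.
\end{theorem}

Stability alone does not give Theorem~\ref{thm:TWB}. If $\eps_k$ is the deficit at the $k$th scale, then \eqref{eq:L1} gives $\sum\eps_k<\infty$, whereas stability bounds the rotation between consecutive scales only by a quantity of order $\sqrt{\eps_k}$. We therefore compute the first-order part of this rotation exactly, by a Pompeiu-type identity, and use stability only for the remainder, which is quadratic and hence summable.

Several other ideas in the proof have earlier sources. Passing to the energy of the inverse map comes from Astala, Iwaniec, Martin, and Onninen \cite{AIMO}. Huang and Bian \cite{HB} recently combined this device with openness of the map to sharpen the planar estimates of \cite{BBM}. The linearization around M\"obius maps is Reshetnyak's \cite{Re}; see Faraco and Zhong \cite{FZ} and Zhang \cite{Zh} for further stability versions of Liouville's theorem. The use of a Caccioppoli inequality and excess decay follows the pattern of Evans \cite{Ev}. For linear elliptic equations with square-Dini coefficients, Maz'ya and McOwen \cite{MM} also reduce differentiability at a point to an ordinary differential system.

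Section~\ref{sec:stab} contains the stability estimate, and in Section~\ref{sec:scales} we iterate it. Theorems~\ref{thm:TWB} and~\ref{thm:asym} are proved in Section~\ref{sec:conf}, and Theorem~\ref{thm:rate} in Section~\ref{sec:rate}, which ends with some questions. The classical facts that we quote, labelled (A1)--(A5), are stated in the Appendix.

\section{Quantitative stability for the identity map}\label{sec:stab}

For an $n\times n$ matrix $A$, let
\[
W(A)=n^{-n/2}|A|^n-\det A,\qquad V(A)=|A|^2+|A|^n,\qquad
\sS A=\frac{A+A^T}2-\frac{\tr A}{n}\,I .
\]
Then $\Pi A=A-\sS A$ is the orthogonal projection of $A$ onto $\co$, and $u\mapsto\sS Du$ is the spatial counterpart of $\bar\partial$. By the arithmetic-geometric mean inequality, $W\ge0$, with equality exactly on $\CO\cup\{0\}$. Also $W(AC)=W(A)\det C$ for $C\in\CO$, so the integral of $W(Dg)$ is invariant under sense-preserving M\"obius changes of the independent variable. If $f\in\mathcal F$ and $h=f^{-1}$, then (A1) gives
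\begin{equation}\label{eq:inverse}
\int_{f(U)}W(Dh)\,dy=\int_U(\KK_f-1)\,dx
\end{equation}
for every open $U\subset B_1$. Thus the integral of $W$ is the deficit in mean distortion. All our results rest on the following proposition.

\begin{proposition}\label{prop:stab}
Let $g=\id+u\in W^{1,n}(B_2,\R^n)$ be a homeomorphism onto its image. Put
\[
\delta=\|u\|_{L^2(B_2)},\qquad \eps=\int_{B_2}W(Dg)\,dy,
\]
and assume that $|u|\le1$ and $\eps\le1$. Then
\begin{equation}\label{eq:cacc}
\int_{B_1}V(Du)\,dy\ll\delta^2+\eps
\qquad\text{and}\qquad
\sup_{B_{1/2}}|u|\ll(\delta^2+\eps)^{1/n}.
\end{equation}
Furthermore, there is a vector field
\begin{equation}\label{eq:killing}
w(y)=b+Ay+2(c\cdot y)y-|y|^2c,\qquad b,c\in\R^n,\quad A\in\co,
\end{equation}
such that
\begin{equation}\label{eq:approx}
\|u-w\|_{L^2(B_1)}\ll\delta^{1+1/n}+\sqrt\eps .
\end{equation}
\end{proposition}

The fields \eqref{eq:killing} form the Lie algebra of the M\"obius group. So \eqref{eq:approx} says that $g$ is within $\sqrt\eps$ of a M\"obius map, up to an error of higher order in $\delta$. We need two lemmata about matrices, starting with a Taylor inequality.

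\begin{lemma}\label{lem:taylor}
For every matrix $A$, we have $V(A)\ll n^{-n/2}|I+A|^n-1-\tr A$.
\end{lemma}

\begin{proof}
The function $X\mapsto n^{-n/2}|X|^n$ has value $1$ and differential $\tr$ at $I$, and its Hessian is at least $n^{1-n/2}|X|^{n-2}$. By Taylor's formula and the triangle inequality, the right-hand side is at least
\[
n^{1-n/2}|A|^2\int_0^1(1-t)\big|\sqrt n-t|A|\big|^{n-2}dt .
\]
The function $(a,b)\mapsto\int_0^1(1-t)|a-tb|^{n-2}dt$ is continuous, positive and homogeneous of degree $n-2$ on $\R^2\setminus\{0\}$. Hence the last integral is $\gg1+|A|^{n-2}$.
\end{proof}

\begin{lemma}\label{lem:matrix}
If $\det F>0$, then $\KK(F)-1$ is comparable to $\min\{K(F)-1,(K(F)-1)^2\}$, and
\begin{equation}\label{eq:MK}
|\sM(F)|\ll K(F)-1,\qquad |\sM(F)|^2\ll\KK(F)-1 .
\end{equation}
Furthermore,
\begin{align}
\sM(I+A)&=\sS A+O(|A|^2)&&\text{if }|A|\le\tfrac12,\label{eq:Mlin}\\
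|\sS A|&\ll W(I+A)^{1/2}+\min\{|A|,|A|^2\}&&\text{for all }A.\label{eq:SW}
\end{align}
\end{lemma}

\begin{proof}
The eigenvalues $m_i$ of $\sM(F)$ have sum zero, so $m=-\min_i m_i$ is comparable to $|\sM(F)|$. We have
\[
K(F)=e^{nm},\qquad \KK(F)^{2/n}-1=\frac1n\sum_i\big(e^{-2m_i}-1+2m_i\big)\ge\frac{2m^2}{n},
\]
which gives \eqref{eq:MK}. For $m\le1$ these formulas show that $\KK-1$ and $(K-1)^2$ are both comparable to $m^2$. For $m\ge1$ they give $K-1\ge\KK-1\gg\KK\ge n^{-n/2}K$.

Formula \eqref{eq:Mlin} is the Taylor expansion of $\sM$ at $I$. Inequality \eqref{eq:SW} is trivial if $|A|>\frac12$. If $|A|\le\frac12$ and $F=I+A$, then
\[
W(F)=\big(\KK(F^{-1})-1\big)\det F\gg|\sM(F^{-1})|^2=|\sM(F)|^2,
\]
and \eqref{eq:SW} follows from \eqref{eq:Mlin}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
\textit{Step 1.} Write $\det(I+A)=1+\tr A+\sum_{k=2}^n\sigma_k(A)$, where $\sigma_k$ is the sum of the principal $k\times k$ minors. Lemma~\ref{lem:taylor} gives
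\begin{equation}\label{eq:VW}
V(Du)\ll W(Dg)+\sum_{k=2}^n\sigma_k(Du).
\end{equation}
Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. Minors of $Du$ are divergences, so integration by parts and Young's inequality give, for any $\kappa>0$,
\[
\Big|\int\eta^n\sigma_k(Du)\Big|\ll\int\eta^{n-1}|u|\,|Du|^{k-1}
\le\kappa\int\eta^n|Du|^k+C_\kappa\int_{B_2}|u|^k .
\]
Here we used that $(n-1)k/(k-1)\ge n$. Note that $|Du|^k\le V(Du)$ and $|u|^k\le|u|^2$. We integrate \eqref{eq:VW} against $\eta^n$ and choose $\kappa$ small enough to absorb the gradient terms. This proves the first estimate in \eqref{eq:cacc}.

\textit{Step 2.} Let $q=2n/(n+1)\in(1,2)$. Since $\min\{t,t^2\}\le t^{2/q}$, inequality \eqref{eq:SW} and Step 1 yield
\[
\|\sS Du\|_{L^q(B_1)}\ll\sqrt\eps+(\delta^2+\eps)^{1/q}\ll\sqrt\eps+\delta^{1+1/n}.
\]
Now \eqref{eq:approx} follows from (A5), because $W^{1,q}(B_1)$ embeds into $L^2(B_1)$.

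\textit{Step 3.} Let $y_0\in B_{1/2}$ with $a=|u(y_0)|>0$, and put $e=u(y_0)/a$ and $\psi=u\cdot e$. As $g$ is open, the maximum of $g\cdot e$ over a closed ball is attained on its boundary. Hence, for $a/8<t<a/4$, the maximum of $\psi$ on the sphere $\partial B(y_0,t)\subset B_1$ is at least $a-t\ge3a/4$.

Suppose that the oscillation of $\psi$ on $\partial B(y_0,t)$ is at least $a/4$ for a set of such $t$ of measure at least $a/16$. Then (A2) gives $a^n\ll\int_{B_1}|Du|^n$. Otherwise $\psi\ge a/2$ on a subset of $B_1$ of volume $\gg a^n$, and the embedding of $W^{1,2}$ into $L^{2n/(n-2)}$ gives $a^2a^{n-2}\ll\|u\|^2_{W^{1,2}(B_1)}$. In both cases $a^n\ll\delta^2+\eps$ by Step 1.
\end{proof}

\section{Quantitative stability at small scales}\label{sec:scales}

In this section $f\in\mathcal F$, $h=f^{-1}$, and we assume only that
\begin{equation}\label{eq:eps}
\eps(r):=r^{-n}\int_{B_{4r}}(\KK_f-1)\,dx\longrightarrow0\qquad\text{as }r\to0 .
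\end{equation}
This holds under the hypotheses of each of the three theorems. We begin with a qualitative statement, which is proved by a standard blow-up argument.

\begin{lemma}\label{lem:blowup}
There are matrices $\Lambda_r\in\CO$ such that the maps
\[
g_r(y)=r^{-1}h(\Lambda_ry)\qquad\text{and}\qquad g_r^{-1}(x)=\Lambda_r^{-1}f(rx)
\]
converge to the identity locally uniformly in $\R^n$ as $r\to0$. For each $t>0$, we have $\Lambda_r^{-1}\Lambda_{tr}\to tI$.
\end{lemma}

\begin{proof}
Fix $L>2$. The function $\log(|h|/r)/\log L$ is admissible for the capacity of the ring $f(B_{Lr}\setminus\overline{B_r})$. By (A1) and \eqref{eq:eps}, for small $r$ this capacity is at most
\[
\frac{n^{n/2}}{(\log L)^n}\int_{r<|x|<Lr}\frac{\KK_f}{|x|^n}\,dx\ll(\log L)^{1-n}.
\]
Put $s(r)=\max_{|x|=r}|f(x)|$. By (A3), for every $\rho>1$ there is therefore an $L$ such that $\min_{|x|=Lr}|f(x)|\ge\rho\, s(r)$ for all small $r$. This means that $B_{\rho s(r)}\subset f(B_{Lr})$.

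Consequently, $h_r(y)=r^{-1}h(s(r)y)$ is defined and bounded by $L$ on $B_\rho$. By (A1) and \eqref{eq:inverse},
\[
\int_{B_\rho}|Dh_r|^n\ll r^{-n}\int_{B_{Lr}}\KK_f\ll L^n,
\qquad
\int_{B_\rho}W(Dh_r)\le r^{-n}\int_{B_{Lr}}(\KK_f-1)\longrightarrow0 .
\]
By (A2), every sequence $r_j\to0$ has a subsequence along which $h_r$ converges to a map $g$, locally uniformly and weakly in $W^{1,n}_{\rm loc}(\R^n)$. The $n$-energy is lower semicontinuous and the Jacobians converge as distributions, so $W(Dg)=0$ a.e. Also $g(0)=0$, and $|g(y)|=1$ for some unit vector $y$, since each $h_r$ has these properties. By (A4), $g$ is a sense-preserving M\"obius map. As it is finite on $\R^n$, we get $g\in\SO$.

Let $O_r\in\SO$ be a rotation nearest to $h_r$ in $C(\overline{B_1})$. By the above, $h_r-O_r\to0$ locally uniformly, and we take $\Lambda_r=s(r)O_r^{-1}$. If $|g_r-\id|\le\theta<1$ on $\overline{B_{\rho+1}}$, then $g_r(B_{\rho+1})\supset B_\rho$ by degree theory, so $|g_r^{-1}-\id|\le\theta$ on $B_\rho$. The last assertion follows by evaluating the identity $g_r^{-1}(tx)=\Lambda_r^{-1}\Lambda_{tr}\,g_{tr}^{-1}(x)$ at the coordinate vectors.
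\end{proof}

Let $\Mob$ be the group of sense-preserving M\"obius maps, and let $\Sim$ be its subgroup of similarities $y\mapsto Ay+b$, $A\in\CO$. Fix a compact neighbourhood $\mathcal N$ of the identity in $\Mob$ whose members are finite on $\overline{B_4}$. For $\mathcal G\in\{\Sim,\Mob\}$ and small $r$, define
\[
E_{\mathcal G}(r)=\min_{T\in\mathcal N\cap\mathcal G}\|g_r-T\|_{L^2(B_3)} .
\]
Choose a minimizer $T_r$ and put $u_r=g_r\circ T_r^{-1}-\id$. By Lemma~\ref{lem:blowup} and the compactness of $\mathcal N$, we have $E_{\mathcal G}(r)\to0$, $T_r\to\id$, and $u_r\to0$ uniformly on $B_2$. A change of variables and \eqref{eq:inverse} show that, for small $r$,
\begin{equation}\label{eq:ur}
\|u_r\|_{L^2(B_2)}\le2E_{\mathcal G}(r),\qquad\int_{B_2}W(I+Du_r)\,dy\le\eps(r).
\end{equation}
So Proposition~\ref{prop:stab} applies to $u_r$. It leads to the following decay estimate.

\begin{proposition}\label{prop:decay}
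Let $0<\gamma<1$ if $\mathcal G=\Sim$, and let $\gamma>0$ if $\mathcal G=\Mob$. There are $\tau\in(0,\frac14]$ and $C>0$, depending only on $n$ and $\gamma$, such that for all small $r$,
\[
E_{\mathcal G}(\tau r)\le\tfrac12\tau^\gamma E_{\mathcal G}(r)+C\sqrt{\eps(r)} .
\]
\end{proposition}

\begin{proof}
Fix $\tau\in(0,\frac14]$, and write $E=E_{\mathcal G}(r)$ and $\eps=\eps(r)$. The map $R=T_r\circ\Lambda_r^{-1}\Lambda_{\tau r}\in\mathcal G$ tends to $\tau\,\id$ as $r\to0$, and
\[
g_{\tau r}=\tau^{-1}(\id+u_r)\circ R .
\]
If $T\in\mathcal G$ tends to the identity as $r\to0$, then $\tau^{-1}T\circ R\in\mathcal N\cap\mathcal G$ for small $r$. Changing variables, we obtain
\begin{equation}\label{eq:competitor}
E_{\mathcal G}(\tau r)\le2\tau^{-1-n/2}\,\|\id+u_r-T\|_{L^2(B_{4\tau})}.
\end{equation}

Let $w$ be the field \eqref{eq:killing} associated with $u_r$. By \eqref{eq:approx} and \eqref{eq:ur}, its coefficients $b,A,c$ are $O(E+\sqrt\eps)$. If $\mathcal G=\Mob$, let $T$ be the time-one map of the flow of $w$. Then $|\id+w-T|\ll E^2+\eps$ on $B_1$, and \eqref{eq:competitor} and \eqref{eq:approx} give
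\[
E_{\Mob}(\tau r)\ll\tau^{-1-n/2}\big(E^{1+1/n}+\sqrt\eps\big).
\]
If $\mathcal G=\Sim$, let $T(y)=b+e^Ay$. Then $|\id+w-T|\ll\tau^2(E+\sqrt\eps)+E^2+\eps$ on $B_{4\tau}$, and
\[
E_{\Sim}(\tau r)\ll\tau E+\tau^{-1-n/2}\big(E^{1+1/n}+\sqrt\eps\big).
\]
In the first case take $\tau=\frac14$. In the second case take $\tau$ so small that the first term contributes at most $\frac14\tau^\gamma E$. Since $E\to0$, in both cases the term with $E^{1+1/n}$ contributes at most $\frac14\tau^\gamma E$ for small $r$.
\end{proof}

\section{Conformality at a point}\label{sec:conf}

We now compare the approximating similarities at consecutive scales. The following identity takes the place of the Cauchy--Pompeiu formula.

\begin{lemma}\label{lem:pompeiu}
If $0<s<t$ and $v\in W^{1,1}(B_t,\R^n)$, then
\[
\Pi\fint_{B_t}Dv-\Pi\fint_{B_s}Dv=\int_s^t\fint_{\Sph}\mathcal Q\big(\sS Dv(\rho\xi),\xi\big)\,d\xi\,\frac{d\rho}\rho .
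\]
\end{lemma}

\begin{proof}
By density we may assume that $v$ is smooth up to the boundary. Both sides lie in $\co$, so it suffices to compare their Hilbert--Schmidt products, denoted by a colon, with $\Xi=I$ and with skew-symmetric matrices $\Xi$. In these two cases put, respectively,
\[
\Theta(\xi)=\frac{n\,\xi\otimes\xi-I}{n-1}
\qquad\text{and}\qquad
\Theta(\xi)=\Xi\xi\otimes\xi+\xi\otimes\Xi\xi .
\]
In both cases $\Theta$ is symmetric and trace-free, $\Theta(\xi)\xi=\Xi\xi$, and $\mathcal Q(M,\xi):\Xi=n\,\Theta(\xi):M$ for every symmetric trace-free $M$.

The field $|x|^{-n}\Theta(x/|x|)$ is divergence-free away from $0$. Indeed, in the first case it is a multiple of the Hessian of the harmonic function $|x|^{2-n}$. In the second case the row-wise divergences of $|x|^{-n-2}\,\Xi x\otimes x$ and $|x|^{-n-2}\,x\otimes\Xi x$ are $-|x|^{-n-2}\,\Xi x$ and $|x|^{-n-2}\,\Xi x$. Since $\Theta:\sS Dv=\Theta:Dv$, the divergence theorem on $B_t\setminus B_s$ gives
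\[
\int_s^t\fint_{\Sph}n\,\Theta(\xi):\sS Dv(\rho\xi)\,d\xi\,\frac{d\rho}\rho
=\Big[\frac n\rho\fint_{\Sph}v(\rho\xi)\cdot\Xi\xi\,d\xi\Big]_{\rho=s}^{\rho=t}.
\]
By the divergence theorem on $B_\rho$, the expression in brackets equals $\Xi:\fint_{B_\rho}Dv$.
\end{proof}

The estimates of Section~\ref{sec:scales} concern the inverse map. The next lemma transfers them to $f$.

\begin{lemma}\label{lem:transfer}
If $\det F>0$ and $A=F^{-1}-I$, then
\[
|F-I|\ll\big(|A|+V(A)\big)\det F,\qquad|\sS F-\sM(F)|\ll V(A)\det F .
\]
\end{lemma}

\begin{proof}
If $|A|\le\frac14$, then $|F-I|\le\frac43|A|$ and $\det F\gg1$, and we use \eqref{eq:Mlin}. If $|A|>\frac14$, then each of the quantities
\[
\frac1{\det F}=\det(I+A),\qquad\frac{|F|}{\det F}=|\operatorname{adj}(I+A)|,\qquad\frac{\KK(F)}{\det F}=n^{-n/2}|I+A|^n
\]
is $\ll|A|^n$. It remains to note that $|\sM(F)|\ll\KK(F)$ by \eqref{eq:MK}.
\end{proof}

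\begin{proof}[Proof of Theorem~\ref{thm:asym}]
\textit{Step 1.} We use the notation of Section~\ref{sec:scales} with $\mathcal G=\Sim$. Let $\tau$ be given by Proposition~\ref{prop:decay} for $\gamma=\frac12$. For a small $r_0$, put
\[
r_k=\tau^kr_0,\qquad t_k=r_k/2,\qquad E_k=E_{\Sim}(r_k),\qquad X_k=E_k^2+\eps(r_k).
\]
Summing a geometric series, we obtain from \eqref{eq:L2} that
\[
\sum_k\eps(r_k)=\int_{B_{4r_0}}(\KK_f-1)\sum_{k:\,4r_k>|x|}r_k^{-n}\,dx\ll\int_{B_1}\frac{\KK_f-1}{|x|^n}\,dx<\infty .
\]
Proposition~\ref{prop:decay} gives $E_{k+1}^2\le\frac12E_k^2+2C^2\eps(r_k)$. Therefore
\begin{equation}\label{eq:sumX}
\sum_kX_k<\infty .
\end{equation}

\textit{Step 2.} The inverse of $\id+u_{r_k}$ is $f_k(x)=T_{r_k}\big(\Lambda_{r_k}^{-1}f(r_kx)\big)$. Thus
\[
Df_k(x)=C_kDf(r_kx),\qquad\text{where}\quad C_k=r_k\,DT_{r_k}\,\Lambda_{r_k}^{-1}\in\CO,
\]
and $\sM(Df_k(x))=M_f(r_kx)$. If $r_0$ is small, then $f_k(B_{1/2})\subset B_1$, and $\int_{B_1}V(Du_{r_k})\ll X_k\le 1$ by \eqref{eq:cacc} and \eqref{eq:ur}. We apply Lemma~\ref{lem:transfer} to $F=Df_k(x)$, for which $A=Du_{r_k}(f_k(x))$, and change variables by (A1). This gives
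\begin{equation}\label{eq:fk}
\int_{B_{1/2}}|Df_k-I|\,dx\ll\sqrt{X_k},\qquad
\int_{B_{1/2}}\big|\sS Df_k(x)-M_f(r_kx)\big|\,dx\ll X_k .
\end{equation}

Let $P_k=\fint_{B_{t_k}}Df$. The matrices $C_kP_k$ and $C_kP_{k+1}$ are the means of $Df_k$ over $B_{1/2}$ and $B_{\tau/2}$. By \eqref{eq:fk}, both are $I+O(\sqrt{X_k})$, and Lemma~\ref{lem:pompeiu} yields
\begin{equation}\label{eq:increment}
\Pi(C_kP_k)-\Pi(C_kP_{k+1})=\omega_k+O(X_k),\qquad\omega_k:=\int_{t_{k+1}}^{t_k}\Omega_f(t)\,\frac{dt}t .
\end{equation}
For $\det P>0$, let $\pi(P)=(\det P)^{1/n}P(P^TP)^{-1/2}\in\CO$. Then $\pi(CP)=C\pi(P)$ for $C\in\CO$, and $\pi(P)=\Pi P+O(|P-I|^2)$ near $I$. Put $N_k=\pi(P_k)$. Then
\begin{equation}\label{eq:CN}
C_kN_j=\Pi(C_kP_j)+O(X_k)=I+O(\sqrt{X_k})\qquad\text{for }j=k,\,k+1 .
\end{equation}
Together with \eqref{eq:increment}, this implies
\begin{equation}\label{eq:N}
N_k^{-1}N_{k+1}=(C_kN_k)^{-1}C_kN_{k+1}=I-\omega_k+O(X_k).
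\end{equation}

\textit{Step 3.} By \eqref{eq:MK} and the Cauchy--Schwarz inequality,
\[
\int_{t_{k+1}}^{t_k}|\Omega_f(t)|\,\frac{dt}t\ll\int_{B_{1/2}}|M_f(r_kx)|\,dx\ll\sqrt{X_k}.
\]
Let $Y_k=Y_f(t_k)$. The Picard series for \eqref{eq:ODE} shows that
\begin{equation}\label{eq:Y}
Y_k^{-1}Y_{k+1}=I-\omega_k+O(X_k),\qquad
Y_k^{-1}Y_f(t)=I+O(\sqrt{X_k})\quad\text{for }t_{k+1}\le t\le t_k .
\end{equation}
Put $Z_k=N_kY_k^{-1}\in\CO$. Conjugation by an element of $\CO$ preserves norms, so \eqref{eq:N} and \eqref{eq:Y} give
\[
Z_k^{-1}Z_{k+1}=Y_k\,\big(N_k^{-1}N_{k+1}\big)\big(Y_k^{-1}Y_{k+1}\big)^{-1}\,Y_k^{-1}=I+O(X_k).
\]
By \eqref{eq:sumX}, the sequence $Z_k$ converges to an invertible matrix $Z$, which lies in $\CO$.

Let $t_{k+1}\le|x|\le t_k$ and $k\to\infty$. Lemma~\ref{lem:blowup} gives $f(x)=r_k^{-1}\Lambda_{r_k}(x+o(|x|))$. Using $DT_{r_k}\to I$, \eqref{eq:CN}, \eqref{eq:Y}, and the invariance of norms under conjugation, we find that
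\[
r_k^{-1}\Lambda_{r_k}=C_k^{-1}DT_{r_k}=N_k(I+o(1))=Z_kY_k(I+o(1))=Z\,Y_f(|x|)(I+o(1)).
\]
This proves \eqref{eq:asym}.

If $Y_f$ converges in $\CO$, then \eqref{eq:asym} shows that $f$ is conformal at $0$. Conversely, suppose that $f(x)=Ax+o(|x|)$ with $A\in\CO$. Evaluating \eqref{eq:asym} at $x=re_1,\dots,re_n$, we get $ZY_f(r)\to A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TWB}]
Since $\KK_f\le K_f$, condition \eqref{eq:L1} implies \eqref{eq:L2}. By \eqref{eq:MK},
\[
\int_0^{1/2}|\Omega_f(r)|\,\frac{dr}r\ll\int_{B_1}\frac{K_f-1}{|x|^n}\,dx<\infty .
\]
By Gr\"onwall's inequality, both $Y_f(r)$ and $Y_f(r)^{-1}$ converge as $r\to0$. Hence $f$ is conformal at $0$ by Theorem~\ref{thm:asym}. Sharpness is shown in Example~\ref{ex:sharp}.
\end{proof}

Our examples use spiral maps. Let $O:\R\to\SO$ be Lipschitz and constant on $(-\infty,1]$, let $\Xi=O^{-1}\dot O$, and put
\begin{equation}\label{eq:spiral}
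f(x)=O(t)x,\qquad t=\log(1/|x|).
\end{equation}
This map is bi-Lipschitz, and it is differentiable at $0$ if and only if $O(t)$ converges as $t\to\infty$. With $\xi=x/|x|$, we have $Df=O(I-\Xi\xi\otimes\xi)$ and $J_f=1$. By \eqref{eq:Mlin} and the identity $\fint_{\Sph}\xi\otimes\xi\,d\xi=I/n$,
\begin{equation}\label{eq:spiralK}
K_f\le(1+|\Xi(t)|)^n,\qquad\text{and}\qquad\Omega_f(e^{-t})=-\Xi(t)+O(|\Xi(t)|^2)\quad\text{if }|\Xi(t)|\le\tfrac12 .
\end{equation}

\begin{example}\label{ex:sharp}
Let $\varphi$ be as in Theorem~\ref{thm:TWB}. Then there is $f\in\mathcal F$ that is not differentiable at $0$ and satisfies $\int_{B_1}\varphi(K_f)|x|^{-n}dx<\infty$.
\end{example}

\begin{proof}
Suppose first that $\varphi(t)=o(t-1)$ as $t\to1$. Choose $a_j\in(0,1)$ with $\varphi((1+a_j)^n)\le2^{-j}a_j$. Let $\Xi_0$ generate the rotations of a coordinate plane, with $|\Xi_0|=1$. Take $O(t)=\exp(\theta(t)\Xi_0)$ in \eqref{eq:spiral}, where $\dot\theta=a_j$ on consecutive intervals of length $1/a_j$ starting at $t=1$. By \eqref{eq:spiralK}, the integral is $\ll\sum2^{-j}$. But $\theta(t)\to\infty$, so $O(t)$ does not converge.

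Suppose now that $\varphi(t)=o(t)$ as $t\to\infty$, and allow constants to depend on $\varphi$. Write $y=(y',y_n)$. For $0<\rho,\sigma<\frac14$, let $\Gamma=\{|y'|\le\rho,\ |y_n|\le1\}$ and define
\begin{align*}
H_1(y)&=y+\tfrac12\big(1-|(y'/\rho,y_n)|\big)_+\,e_n,\\
H_2(y)&=\big(\min\{1,\ \sigma+\dist(y,\Gamma)/\rho\}\,y',\ y_n\big).
\end{align*}
The first map slides points inside the cylinder $\Gamma$, and the second squeezes $\Gamma$ towards its axis. The composition $H=H_2\circ H_1$ is bi-Lipschitz, equals the identity outside the $\rho$-neighbourhood $\Gamma'\subset B_2$ of $\Gamma$, and satisfies $H(0)=e_n/2$.

On $\Gamma'\setminus\Gamma$ we have $\|DH\|\ll1$. On $\Gamma$ we have $\|DH\|\le2/\rho$ and $\frac12\sigma^{n-1}\le J_H\le\frac32\sigma^{n-1}$. Since $\varphi(t)\ll t$ and $\varphi(1)=0$, it follows that
\[
\int_{\R^n}\varphi(K_{H^{-1}})\,dx=\int_{\Gamma'}\varphi\Big(\frac{\|DH\|^n}{J_H}\Big)J_H\,dy
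\ll\rho^{n-1}+\sigma^{n-1}\varphi\big(2^{n+1}\rho^{-n}\sigma^{1-n}\big).
\]
Choosing first $\rho$ and then $\sigma$ small, we obtain maps $F_j=H^{-1}$ for which this integral is at most $2^{-j}$.

Let $s_1<\frac1{10}$, $0<s_{j+1}\le s_j/2$ and $x_j=8s_je_1$. Put $f(x)=x_j+s_jF_j((x-x_j)/s_j)$ on the disjoint balls $B(x_j,2s_j)$, and $f(x)=x$ elsewhere. If $s_j\to0$ fast enough, then $f$ and $f^{-1}$ belong to $W^{1,n}$, and $f\in\mathcal F$. The weighted integral is $\ll\sum2^{-j}$. The map $f$ is the identity on a half-space bounded by a hyperplane through $0$, but it moves the point $x_j+s_je_n/2$ by $s_j/2$. So it is not differentiable at $0$.
\end{proof}

The next example shows that the path $Y_f$ in Theorem~\ref{thm:asym} cannot be replaced by a singular integral as in \eqref{eq:GM}.

\begin{example}\label{ex:GM}
There are bi-Lipschitz maps $f_1,f_2\in\mathcal F$ satisfying \eqref{eq:L2} such that
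\begin{itemize}
\item[(i)] $f_1$ is conformal at $0$, but $\int_r^{1/2}\Omega_{f_1}(s)\,ds/s$ diverges as $r\to0$;
\item[(ii)] $\int_r^{1/2}\Omega_{f_2}(s)\,ds/s$ converges as $r\to0$, but $f_2$ is not differentiable at $0$.
\end{itemize}
\end{example}

\begin{proof}
Let $L_1,L_2,L_3$ be the standard generators of $\mathfrak{so}(3)\subset\mathfrak{so}(n)$, so that $[L_1,L_2]=L_3$. For $t\ge1$, put
\[
U(t)=t^{-1/4}\big(L_1\cos\sqrt t+L_2\sin\sqrt t\big),\qquad
O_1=e^{U},\qquad O_2=e^{\frac14(\log t)L_3}\,e^{U},
\]
and let $f_1,f_2$ be the corresponding maps \eqref{eq:spiral}. Then $O_1(t)\to I$, while $O_2(t)$ has no limit. We have $|\dot U|\ll t^{-3/4}$ and $[U,\dot U]=L_3/(2t)$. Hence
\begin{align*}
O_1^{-1}\dot O_1&=\dot U-\tfrac12[U,\dot U]+O(|U|^2|\dot U|)=\dot U-\frac{L_3}{4t}+O(t^{-5/4}),\\
O_2^{-1}\dot O_2&=\frac{e^{-U}L_3e^{U}}{4t}+O_1^{-1}\dot O_1=\dot U+O(t^{-5/4}).
\end{align*}
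Both expressions are $O(t^{-3/4})$, and so they are square integrable. Therefore \eqref{eq:L2} holds by \eqref{eq:spiralK} and Lemma~\ref{lem:matrix}. Since $U(t)\to0$, the claims about the integrals also follow from \eqref{eq:spiralK}.
\end{proof}

\begin{remark}
The quadratic condition \eqref{eq:L2} is the natural one for \eqref{eq:asym}. Let $f(x)=\lambda(|x|)x$, where $a=r\lambda'/\lambda$ satisfies $|a|\le\frac12$. Then $\Omega_f=\log(1+a)\,I$. So \eqref{eq:asym} holds if and only if $\int_0^{1/2}(a-\log(1+a))\,dr/r<\infty$, and this is equivalent to \eqref{eq:L2}.
\end{remark}

\section{Extension to $C^{1+\alpha}$-conformality and further remarks}\label{sec:rate}

In the plane, power decay of the mean dilatation implies $C^{1+\alpha}$-conformality for some $\alpha>0$, see \cite{Mc,Sh}. In space, the uniform estimate in Proposition~\ref{prop:stab} gives the exact exponent.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
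In this proof constants may depend on $f$ and $\alpha$. We have $\eps(r)\ll r^{n\alpha}$. Apply Proposition~\ref{prop:decay} with $\gamma=n\alpha/2$ for $\Mob$ and with $\gamma=\alpha$ for $\Sim$. In both cases the function $e(r)=r^{-\gamma}E_{\mathcal G}(r)$ satisfies $e(\tau r)\le\frac12e(r)+O(1)$ for small $r$, so it is bounded near $0$. Thus
\[
E_{\Mob}(r)\ll r^{n\alpha/2},\qquad E_{\Sim}(r)\ll r^\alpha .
\]
Let $T_r\in\Mob$ and $\ell_r\in\Sim$ be the respective minimizers. By \eqref{eq:cacc} and \eqref{eq:ur}, we have $|g_r-T_r|\ll r^\alpha$ on $B_{1/4}$.

We also have $\|T_r-\ell_r\|_{L^2(B_3)}\ll r^\alpha$. The restriction map from $\mathcal N$ to $L^2(B_3)$ is an immersion at the identity, and hence bi-Lipschitz near it. Therefore $|T_r-\ell_r|\ll r^\alpha$ uniformly on $B_3$. Since $g_r(0)=0$, we conclude that
\[
|g_r(y)-(D\ell_r)y|\ll r^\alpha\qquad\text{for }y\in B_{1/4}.
\]
Insert $y=g_r^{-1}(x/r)=\Lambda_r^{-1}f(x)$, and put $A_r=r^{-1}\Lambda_r(D\ell_r)^{-1}\in\CO$. We obtain
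\begin{equation}\label{eq:Ar}
|A_r^{-1}f(x)-x|\ll r^{1+\alpha}\qquad\text{for }|x|\le r/8 .
\end{equation}
Using \eqref{eq:Ar} for $r$ and for $r/2$ at the points $re_i/16$, we get $A_r^{-1}A_{r/2}=I+O(r^\alpha)$. So $A_{2^{-k}}=A+O(2^{-k\alpha})$ for some $A\in\CO$, and \eqref{eq:Ar} gives the required estimate.

For sharpness, fix a diffeomorphism of $\R^n$ that is the identity outside $B_1$ and moves the origin. Place rescaled copies of it in the disjoint balls $B(x_j,\frac14|x_j|^{1+\alpha})$, where $x_j=4^{-j}e_1$, $j\ge1$, and let $f$ be the identity elsewhere. Then $f$ is quasiconformal, $\fint_{B_r}(K_f-1)\ll r^{n\alpha}$, and $Df(0)=I$. On the other hand, $|f(x_j)-x_j|\gg|x_j|^{1+\alpha}$.
\end{proof}

\begin{remark}
For $n\geq3$, a non-constant quasiregular map satisfying \eqref{eq:L1} is injective near the origin, see \cite{BGMV}. So Theorem~\ref{thm:TWB} holds for quasiregular maps as well.
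\end{remark}

We end with three questions.
\begin{enumerate}
\item[1.] Suppose that $f$ is quasiconformal and that $(K_f-1)^p|x|^{-n}$ is integrable for some $p>2$. Does \eqref{eq:asym} hold after adding finitely many explicit correction terms to $\Omega_f$?
\item[2.] In the plane, spiral stretches minimize the weighted mean distortion between annuli, see \cite{BBM}. Which maps are extremal on a spherical ring in $\R^n$ when the two boundary spheres are rotated against each other?
\item[3.] Is there an analogue of Theorem~\ref{thm:asym} in the Heisenberg group?
\end{enumerate}

\section*{Appendix}

We list the classical results used above. For (A1), (A2) and (A4), see Hencl and Koskela \cite{HK} and Iwaniec and Martin \cite{IM}.

\medskip
\noindent\textbf{(A1) Change of variables.} A homeomorphism $h\in W^{1,n}_{\rm loc}$ is differentiable a.e.\ and maps null sets to null sets, so the area formula holds for it. Let $f\in\mathcal F$ and $h=f^{-1}$. It follows that a.e.\ $x\in B_1$ is the image of a point $y$ at which $h$ is differentiable with $J_h(y)>0$, and then $Df(x)=Dh(y)^{-1}$. For open $U\subset B_1$ and non-negative Borel functions $\psi$ and $\Psi$, the area formula gives
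\[
\int_{f(U)}\psi(h)\,|Dh|^n\,dy=n^{n/2}\int_U\psi\,\KK_f\,dx,\qquad
\int_U\Psi\big((Df)^{-1}\big)J_f\,dx\le\int_{f(U)}\Psi(Dh)\,dy,
\]
as well as $\int_{f(U)}J_h\,dy=\mathcal L^n(U)$. The first identity uses that $Dh=0$ a.e.\ on $\{J_h=0\}$.

\medskip
\noindent\textbf{(A2) Oscillation on spheres.} If $g\in W^{1,n}(B(y,\rho))$ is continuous, then for a.e.\ $t<\rho$,
\[
\Big(\osc_{\partial B(y,t)}g\Big)^n\ll t\int_{\partial B(y,t)}|Dg|^n\,d\mathcal H^{n-1}.
\]
Consequently, a family of homeomorphisms with uniformly bounded $n$-energy is locally equicontinuous.

\medskip
\noindent\textbf{(A3) Teichm\"uller's ring estimate} \cite[Lemma 7.35]{Vu}\textbf{.} There is a decreasing homeomorphism $\tau_n$ of $(0,\infty)$ with the following property. If a ring separates $\{0,a\}$ from $\{b,\infty\}$, where $a,b\in\R^n\setminus\{0\}$, then its conformal capacity is at least $\tau_n(|b|/|a|)$.

\medskip
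\noindent\textbf{(A4) Liouville's theorem} (Gehring, Reshetnyak)\textbf{.} Let $n\ge3$. If $g\in W^{1,n}_{\rm loc}(\R^n,\R^n)$ and $Dg\in\CO\cup\{0\}$ a.e., then $g$ is constant or a sense-preserving M\"obius map.

\medskip
\noindent\textbf{(A5) The conformal Korn inequality} (Reshetnyak \cite[Chapter 3]{Re})\textbf{.} Let $n\ge3$ and $1<q<\infty$. For every $u\in W^{1,q}(B_1,\R^n)$ there is a field $w$ of the form \eqref{eq:killing} such that
\[
\|u-w\|_{W^{1,q}(B_1)}\le C(n,q)\,\|\sS Du\|_{L^q(B_1)} .
\]

\end{document}
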